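# On the comparison theorem for differential complexes

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous donnons une preuve courte d'un théorème de L. Fiorot : après localisation, les complexes différentiels d'ordre un et ceux d'ordre quelconque forment des catégories équivalentes, avec ou sans filtrations. Seule l'exactitude du complexe de Koszul intervient.

**Abstract.** We give a short proof of a theorem of L. Fiorot: after localization, differential complexes of order one and differential complexes of arbitrary order form equivalent categories, with or without filtrations. A complex of order one is recovered as the largest subcomplex in the order zero part of its Spencer resolution. The only input is the exactness of the Koszul complex.

## Introduction.

The De Rham complex of a $\mathcal D$-Module can be placed in two categories. In the category $C_1$ of Herrera and Lieberman [HL], differentials have order at most one and morphisms are $\mathcal O$-linear. In the category $C$ of Saito [S.2], both are arbitrary differential operators. The filtered analogues are due to Du Bois [DB] and Saito [S.1]. Fiorot showed that the natural functor $\lambda:C_1\to C$ becomes an equivalence after localization, and likewise with filtrations [F, Theorems 3.7 and 4.9]. This settled a question raised in [S.1, 2.2.11].

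Every differential complex $E$ has a Spencer resolution $\varepsilon:P\to E$ with $P$ of order one. The difficulty is that $\varepsilon$ is not $\mathcal O$-linear. When $E$ has order one, we therefore need an $\mathcal O$-linear section $\Phi:E\to P$.

Two constructions of such a map are known. Fiorot writes $\Phi$ in coordinates and checks that it commutes with the differentials, using anticommutation relations and a study of signs in total complexes. The second construction belongs to $\mathcal D$–$\Omega$ duality ([K], [BD, 7.2], [P, Appendix B]; see [C, 3.4] for a filtered form). There one identifies $C_1$ with the DG-Modules over $\Omega^\bullet$, expresses both functors through the bimodule $\Omega^\bullet\otimes\mathcal D$, and obtains $\Phi$ as the unit of an adjunction. Both approaches also need the exactness of the Koszul complex, to know that $P$ is a resolution.

We show that this exactness already produces $\Phi$. Let $P_0\subset P$ be the part of order zero. Then $\varepsilon$ restricts to an $\mathcal O$-linear isomorphism
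$$\{z\in P_0\mid dz\in P_0\}\xrightarrow{\ \sim\ }E,$$
and $\Phi$ is its inverse. No formula for $\Phi$, action of $\Omega^\bullet$, adjunction or sign computation is needed. The same argument shows that $\Phi$ respects filtrations.

The subcomplex above is an instance of Deligne's décalage [D, 1.3.3]. Saito applied décalage to filtered differential complexes in order to truncate them, and noted that it yields $\mathcal O$-Modules [S.3, 1.1, Remark (iii)]. The deduction of the equivalence from $\varepsilon\Phi=\mathrm{id}$ is Fiorot's. Our contribution is the way $\Phi$ is obtained, in Proposition 3.2.

Section 1 fixes the notation. Section 2 contains the classical Koszul argument, which we include so that Saito's equivalence theorems need not be quoted. Section 3 proves the unfiltered theorem and Section 4 the filtered one. The finiteness convention for filtrations in [F] needs a correction, explained in Remark 4.2.

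## 1. Conventions and definitions.

Throughout, $K$ is a field of characteristic zero, and $X$ is a smooth algebraic or analytic variety over $K$ of dimension $n$. We write $\mathcal O$, $\Theta$, $\mathcal D$ for the sheaves of functions, vector fields and differential operators. The operators of order $\le a$ form $\mathcal D_a$, which is zero for $a<0$. Unlabelled tensor products are over $\mathcal O$. Modules need not be quasi-coherent, and complexes need not be bounded.

On a chart with étale or analytic coordinates $x_1,\dots,x_n$, let $V$ be the $K$-span of $\partial_1,\dots,\partial_n$, so that $\mathcal D=\mathcal O\otimes_K SV$. Let $\iota_k$ denote contraction with $dx_k$.

**1.1. Definition.** For an $\mathcal O$-Module $A$ put $LA=A\otimes\mathcal D$, on which $\mathcal D$ and $\mathcal O$ act by right multiplication, and put
$$\varepsilon:LA\to A,\qquad s\otimes\xi\mapsto\xi(1)s .$$
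A map $u:A\to B$ is a *differential operator* if $u=\varepsilon\bar u$ for an $\mathcal O$-linear map $\bar u:A\to LB$, which is then unique [S.1, 2.2.2]. It has *order $\le a$* if $\bar u(A)\subset B\otimes\mathcal D_a$.

Let $Lu:LA\to LB$ be the $\mathcal D$-linear extension of $\bar u$. This makes $L$ a functor, written $\widetilde{\rm DR}{}_X^{-1}$ in [F]. Since $\varepsilon$ identifies $A$ with $LA/(LA\cdot\Theta)$, we have
$$\varepsilon\circ Lu=u\circ\varepsilon.\tag{1.1.1}$$

**1.2. Definition.** Let $C=C(\mathcal O,\mathrm{Diff})$ be the category of complexes of $\mathcal O$-Modules in which differentials and morphisms are differential operators. Let $\lambda:C_1\to C$ be the inclusion of the complexes with differentials of order $\le1$ and of the $\mathcal O$-linear morphisms between them.

A morphism $u$ is an *$L$-quasi-isomorphism* if $Lu$ is a quasi-isomorphism. Inverting these morphisms in $C_1$ and in $C$ gives $D_1(\mathcal O,\mathrm{Diff})$ and $D(\mathcal O,\mathrm{Diff})$.

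**1.3. Definition.** The *Spencer complex* $RM$ of a right $\mathcal D$-Module $M$ has $M\otimes\Lambda^j\Theta$ in degree $-j$. On a chart its differential is
$$\delta(s\otimes w)=\sum_k s\partial_k\otimes\iota_kw\qquad(w\in\Lambda^jV).\tag{1.3.1}$$
The relation $[\partial_k,f]=\partial_k(f)$ shows that $[\delta,f]=-\iota_{df}$ for $f\in\mathcal O$, and that $\delta$ has order $\le 1$, with
$$L\delta(s\otimes w\otimes\xi)=\sum_k\big(s\partial_k\otimes\iota_kw\otimes\xi-s\otimes\iota_kw\otimes\partial_k\xi\big).\tag{1.3.2}$$

For a complex $M$, the columns $RM^i$ form a double complex with $n+1$ rows, indexed by $j$. We let $RM$ be its total complex, with differential $\delta+(-1)^jd_M\otimes1$. The functor $R$ takes values in $C_1$. It is written $\widetilde{\rm DR}_{1,X}$ in [F].

**1.4. Definition.** For $E\in C$ and a complex $M$ of right $\mathcal D$-Modules, the *augmentations*
$$\varepsilon:RLE\to E,\qquad \mu:LRM\to M$$
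vanish on the rows $j>0$. On the row $j=0$ they are the map $\varepsilon$ of 1.1 and the map $s\otimes\xi\mapsto s\xi$. By (1.1.1), (1.3.1) and (1.3.2), they are natural morphisms of complexes. The first is a differential operator with $\bar\varepsilon=\mathrm{id}$ on the row $j=0$, so
$$L(\varepsilon_E)=\mu_{LE}.\tag{1.4.1}$$

## 2. The weight filtration on Spencer complexes.

**2.1. Notation.** The Koszul complex $SV\otimes_K\Lambda V$ has differential $\kappa=\sum_k\partial_k\otimes\iota_k$. It is the direct sum of the subcomplexes
$$\mathrm{Kos}_r=\bigoplus_{a+j=r}S^aV\otimes_K\Lambda^jV\qquad(r\ge0).$$
It is also the tensor product of the $n$ resolutions $K[\partial_k]\xrightarrow{\partial_k}K[\partial_k]$ of $K$. Hence $\mathrm{Kos}_0=K$, and $\mathrm{Kos}_r$ is acyclic for $r>0$.

We treat two cases together:

- $A$ is an $\mathcal O$-Module and $Q=RLA$;
- $A$ is a right $\mathcal D$-Module and $Q=LRA$.

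In both, $Q^{-j}$ is a tensor product of $A$, $\mathcal D$ and $\Lambda^j\Theta$. The *weight filtration* $W_rQ^{-j}$ is obtained by replacing $\mathcal D$ with $\mathcal D_{r-j}$.

**2.2. Lemma.** *The $W_rQ$ are subcomplexes, $\mathrm{gr}^W_rQ$ is acyclic for $r>0$, and the augmentation maps $W_0Q$ isomorphically onto $A$. In particular $Q\to A$ is a quasi-isomorphism.*

**Proof.** On a chart, $Q=\bigoplus_rA\otimes_K\mathrm{Kos}_r$ as a graded sheaf, and $W$ is the filtration by $r$. In the first case the differential is $1\otimes\kappa$, by (1.3.1). In the second it is $-1\otimes\kappa$ plus a term lowering $r$, by (1.3.2). So $\mathrm{gr}^W_rQ\cong A\otimes_K\mathrm{Kos}_r$, and the augmentation is the identity on $W_0Q=A$. As $W$ is exhaustive, $W_0Q\to Q$ is a quasi-isomorphism. $\square$

**2.3. Corollary** (Saito [S.2]). *For all complexes $M$ and $E$ as in 1.4, $\mu$ is a quasi-isomorphism and $\varepsilon$ is an $L$-quasi-isomorphism.*

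**Proof.** The map $\mu$ is a quasi-isomorphism on each column, and there are finitely many rows. The claim for $\varepsilon$ follows from (1.4.1). $\square$

## 3. Comparison of the Herrera–Lieberman and Saito localizations.

**3.1. Definition.** Let $E\in C_1$ and $P=RLE$. The part of order $\le a$ in $P^m$ is the $\mathcal O$-submodule
$$P^m_a=\bigoplus_{j=0}^nE^{m+j}\otimes\mathcal D_a\otimes\Lambda^j\Theta .$$
Both $\delta$ and $Ld_E$ raise the order by at most one, the latter because $d_E$ has order $\le1$. Thus $dP_a\subset P_{a+1}$. We put
$$Z^m=\{z\in P^m_0\mid dz\in P^{m+1}_0\}.$$

**3.2. Proposition.** *The $Z^m$ are $\mathcal O$-submodules forming a subcomplex of $P$, and $\varepsilon:Z\to E$ is an $\mathcal O$-linear isomorphism.*

**Proof.** We have $dZ\subset Z$ because $d^2=0$. Each $Z^m$ is an $\mathcal O$-submodule because $[d,f]=-\iota_{df}$ preserves $P_0$. On $P_0^m=\bigoplus_jE^{m+j}\otimes\Lambda^j\Theta$ the map $\varepsilon$ is the projection onto $E^m$, which is $\mathcal O$-linear.

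To prove bijectivity, fix $m$. By definition $Z^m=\mathcal H^0(T)$, where $T$ is the complex
$$P^m_0\xrightarrow{\ d\ }P^{m+1}_1/P^{m+1}_0\xrightarrow{\ d\ }P^{m+2}_2/P^{m+2}_1\xrightarrow{\ d\ }\cdots,\qquad T^a=\bigoplus_{j=0}^nE^{m+a+j}\otimes\mathrm{gr}_a\mathcal D\otimes\Lambda^j\Theta .$$
In $T$, the map $\delta$ preserves $a+j$ and the map $Ld_E$ raises it by one. So the summands with $a+j\ge r$ form a subcomplex $T_{\ge r}$, and
$$T_{\ge r}/T_{\ge r+1}\cong\mathrm{gr}^W_r(RLE^{m+r})[-r].$$
By Lemma 2.2 these quotients are acyclic for $r\ge1$. The filtration is finite in each degree, so $T_{\ge1}$ is acyclic. Hence the projection $T\to T/T_{\ge1}=E^m$ is a quasi-isomorphism. On $\mathcal H^0$ it is $\varepsilon:Z^m\to E^m$. $\square$

**3.3. Theorem.** *The functors $\lambda$ and $RL$ induce mutually quasi-inverse equivalences between $D_1(\mathcal O,\mathrm{Diff})$ and $D(\mathcal O,\mathrm{Diff})$.*

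**Proof.** By Corollary 2.3, $\varepsilon:\lambda RL\to\mathrm{id}_C$ is a natural $L$-quasi-isomorphism. It follows that $RL$ preserves $L$-quasi-isomorphisms, and so passes to the localizations.

For $E\in C_1$ put
$$\Phi=(\varepsilon|_Z)^{-1}:E\to Z\subset RLE.$$
By Proposition 3.2 this is a morphism of $C_1$. It is natural, because $\mathcal O$-linear morphisms of complexes preserve $P_0$ and hence $Z$. Since $\varepsilon\Phi=\mathrm{id}$, it is an $L$-quasi-isomorphism. After localization we therefore have $\lambda RL\cong\mathrm{id}$ and $\mathrm{id}\cong RL\lambda$. $\square$

**3.4. Remark.** Any morphism of complexes $E\to P$ with values in $P_0$ lands in $Z$. If it is a section of $\varepsilon$, it equals $\Phi$. So $\Phi$ is, up to sign conventions, the map written out in [F, 3.5].

## 4. Comparison of the Du Bois and Saito categories.

**4.1. Definition.** Filtrations $F$ of a Module are increasing and exhaustive, with $F_p=0$ for $p\ll0$. Du Bois's decreasing notation is $F^p=F_{-p}$. For right $\mathcal D$-Modules we require $F_pM\cdot\mathcal D_a\subset F_{p+a}M$. Following Saito, we filter $LA$ and $RM$ by
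$$F_pLA=\sum_aF_{p-a}A\otimes\mathcal D_a,\qquad F_p(M\otimes\Lambda^j\Theta)=F_{p-j}M\otimes\Lambda^j\Theta.\tag{4.1.1}$$

A differential operator $u:A\to B$ is *filtered* if $\bar u$ preserves $F$; see [S.3, (1.1.3)]. On a chart write $\bar u(s)=\sum_\alpha u_\alpha(s)\otimes\partial^\alpha$, so that $u(fs)=\sum_\alpha\partial^\alpha(f)u_\alpha(s)$. The condition then reads
$$u_\alpha(F_pA)\subset F_{p-|\alpha|}B.\tag{4.1.2}$$
It implies Du Bois's condition, namely that $u$ preserves $F$ and $\mathrm{gr}\,u$ is $\mathcal O$-linear. In order $\le1$ the two conditions are equivalent, since the $u_\alpha$ are then $u$ and the $[u,x_k]$.

Using filtered Modules and filtered operators in 1.2 gives the categories $CF_1$ and $CF$. Let $CF(\mathcal D)^r$ be the category of complexes of filtered right $\mathcal D$-Modules. With the filtrations (4.1.1), the operators $\delta$, $\varepsilon$ and $\mu$ are filtered, and we have functors $L:CF\to CF(\mathcal D)^r$ and $R:CF(\mathcal D)^r\to CF_1$.

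A *filtered quasi-isomorphism* is a morphism inducing a quasi-isomorphism on every $\mathrm{gr}_p$. Equivalently it does so on every $F_p$, as the filtration of each term is bounded below. Inverting these morphisms gives $DF_1(\mathcal O,\mathrm{Diff})$, $DF(\mathcal O,\mathrm{Diff})$ and $DF(\mathcal D)^r$. Passing first to homotopy classes changes nothing, because homotopic maps agree once the projection from the cylinder is inverted.

**4.2. Remark.** In [F, 4.1] the filtrations in $CF_1$ are required to be finite on each term, while those in $CF$ are only bounded below. Taken literally, this prevents an equivalence. Indeed, the Module $\bigoplus_{q\ge0}\mathcal O$, filtered by $q$ and placed in degree zero, has $\mathcal H^0\mathrm{gr}_p\neq0$ for all $p\ge0$. It is therefore not isomorphic in $DF(\mathcal O,\mathrm{Diff})$ to a complex with finitely filtered terms.

The quasi-inverse used in [F] itself produces infinite filtrations, so the proof there requires the convention of 4.1. Finite filtrations on both sides are considered in Corollary 4.5.

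**4.3. Lemma.** *For $E\in CF$ and $M\in CF(\mathcal D)^r$, the augmentations $\varepsilon$ and $\mu$ are filtered quasi-isomorphisms. For $E\in CF_1$, the morphism $\Phi$ preserves $F$.*

**Proof.** Fix $p$. If the Module $A$ of 2.1 is filtered, then in both cases (4.1.1) gives, on a chart,
$$F_pQ=\bigoplus_rF_{p-r}A\otimes_K\mathrm{Kos}_r .$$
Hence $\mathrm{gr}^W_rF_pQ\cong F_{p-r}A\otimes_K\mathrm{Kos}_r$, and Lemma 2.2 holds for $F_pQ\to F_pA$. Applying it to each column proves the first claim.

For the second, form the complex $T$ of 3.2 from the sheaves $P_a\cap F_pP$. Its $\mathcal H^0$ is $Z^m\cap F_pP^m$, and its quotients $T_{\ge r}/T_{\ge r+1}$ are $\mathrm{gr}^W_r(F_pRLE^{m+r})[-r]$. These are acyclic for $r\ge1$, and the quotient for $r=0$ is $F_pE^m$. So $\varepsilon$ maps $Z^m\cap F_pP^m$ bijectively onto $F_pE^m$. That is, $\Phi(F_pE)\subset F_pP$. $\square$

**4.4. Theorem.** *Both functors in*
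$$DF(\mathcal D)^r\xrightarrow{\ R\ }DF_1(\mathcal O,\mathrm{Diff})\xrightarrow{\ \lambda\ }DF(\mathcal O,\mathrm{Diff})$$
*are equivalences of categories, with respective quasi-inverses $L\lambda$ and $RL$.*

**Proof.** By Lemma 4.3 and the identity $\varepsilon\Phi=\mathrm{id}$, the natural morphisms
$$\varepsilon:\lambda RL\to\mathrm{id},\qquad\Phi:\mathrm{id}\to RL\lambda,\qquad\mu:L\lambda R\to\mathrm{id}$$
are filtered quasi-isomorphisms. The first two prove the assertion for $\lambda$, as in 3.3. The last two prove it for $R$, once we know that $R$ and $L$ separately preserve filtered quasi-isomorphisms.

For $R$ this holds because $F_pRM$ has finitely many rows $F_{p-j}M\otimes\Lambda^j\Theta$. For $L$, filter $F_pLE$ by the subcomplexes $F_pL(F_qE)$, $q\le p$. This filtration is finite in each degree, and its quotients are $\mathrm{gr}_qE\otimes\mathcal D_{p-q}$. By (4.1.2), a filtered operator $u$ acts on them as $\mathrm{gr}\,u\otimes1$. Since $\mathcal D_{p-q}$ is locally free, the claim follows. $\square$

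We end with a complement on finite filtrations, using the truncation by $F$ of [S.3, 1.1, Remark (iii)]. A *bound* for a filtered complex $E$ is a non-decreasing sequence of integers $t=(t_i)_{i\in\mathbb Z}$ with $F_{t_i}E^i=E^i$. Every bounded below complex with biregular filtration has a bound, and so does every complex with uniformly finite filtration.

**4.5. Corollary.** *The functor $\lambda$ also induces an equivalence between the localizations of the full subcategories of $CF_1$ and $CF$ formed by the complexes having a bound.*

**Proof.** If $t$ bounds $E$, the columns $F_{t_i}RLE^i$ form a subcomplex $G_tE\subset RLE$. It lies in $CF_1$ and has the bound $(t_{i+n})_i$. By the proof of Lemma 4.3, $\varepsilon:G_tE\to E$ is a filtered quasi-isomorphism. So $\lambda$ is essentially surjective, and $G_t$ preserves filtered quasi-isomorphisms. If moreover $E\in CF_1$, then $\Phi(E^m)\subset F_{t_m}P^m\subset (G_tE)^m$, and $\Phi:E\to G_tE$ is a filtered quasi-isomorphism.

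A morphism in a localization, or an equality of two morphisms, involves only finitely many complexes, and these have a common bound $t$. Applying $G_t$ shows that $\lambda$ is faithful. It is full because $u:\lambda E\to\lambda E'$ is the image of $\Phi^{-1}G_t(u)\Phi$. $\square$
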